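# The unique smallest non-finitely based involution semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the finite basis problem for all involution semigroups of order at most five. Up to isomorphism, exactly one of them is non-finitely based. This answers a question of Gao, Lee, Luo and Zhang.

## 1. Introduction

An *involution semigroup* is a semigroup with a unary operation satisfying $(x^*)^*\approx x$ and $(xy)^*\approx y^*x^*$. It is *finitely based* if all its identities follow from finitely many of them. Let
$$A_0=\langle e,f\mid e^2=e,\ f^2=f,\ fe=0\rangle=\{0,e,f,ef\},\qquad e^*=f,$$
and let $A_0^1$ be $A_0$ with an identity element adjoined. The best previous results on small involution semigroups are the following.

* Gao, Zhang and Luo [3] proved that $A_0^1$ is non-finitely based.
* Han, Zhang and Luo [4] proved that every involution **monoid** of order five not isomorphic to $A_0^1$ is finitely based.
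* Gao, Lee, Luo and Zhang [2] proved that every involution semigroup of order **four** is finitely based. For smaller orders see Lee [9].

Question 1.2 of [2] asks whether there is a non-finitely based involution semigroup of order five other than $A_0^1$. We show that there is none.

**Main Theorem.** *An involution semigroup of order at most five is non-finitely based if and only if it is isomorphic to $A_0^1$.*

The new assertion is that every involution semigroup of order five without an identity element is finitely based. Its proof uses no computer enumeration and does not rely on the order-four theorem, which it also reproves. It covers the involution semigroup $A_2$, whose variety is known to have non-finitely based subvarieties [8], and the Brandt semigroup $B_2$ under skew transposition.

Section 3 reduces the problem to a short list, which Sections 4–6 treat. We borrow three ideas. Lemma 2.1 adapts Perkins's approach to permutative semigroups [10]. The normal form in Section 5 is modelled on the standard forms of [2]. The graphs in Section 6 go back to Trahtman and, in the unary setting, to Jackson and Volkov [5].

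## 2. Tools

A *letter* is a variable or its star. Words are nonempty strings of letters unless stated otherwise, and $\operatorname{con}(w)$ is the set of letters of $w$. Occurrences of both $x$ and $x^*$ count as occurrences of the variable $x$. A variable is *simple* in $w$ if it occurs exactly once. A word is *mixed* if it contains both $x$ and $x^*$ for some $x$, and *unmixed* otherwise.

We use two published theorems.

* Every semigroup of order at most five is finitely based as a semigroup (Trahtman [11]; see Lee [7] for a full proof).
* For a finite algebra of finite type and a fixed $n$, the identities in at most $n$ variables have a finite basis (Birkhoff; see [1, Theorem V.4.2]).

Let $S$ be an involution semigroup of order at most five. By these theorems there is a finite set $\Sigma$ of identities of $S$ that implies the involution semigroup axioms, all star-free identities of $S$, and all identities of $S$ in at most 20 variables. Write $u\sim v$ if $\Sigma$ implies $u\approx v$. To show that $S$ is finitely based, we prove $u\sim v$ for every identity $u\approx v$ of $S$. Three rules are available.

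**(P)** Any star-free identity of $S$ may be applied, with arbitrary words substituted for its variables.

**(U)** If $S$ satisfies $u\approx v$ and $uv$ is unmixed, then $u\sim v$. Indeed, substituting $x^*$ for suitable variables $x$ makes the identity star-free.

**(B)** Any identity of $S$ in at most 20 variables may be applied.

We often use (B) by *marking* at most six positions of a word $w$. Replacing each maximal nonempty unmarked factor by its own new variable gives the *skeleton* $W$ of $w$, which has at most 13 variables. Any identity $W\approx W'$ of $S$ in these variables may then be applied to $w$.

Call a finite semigroup *permutative* if $eabf=ebaf$ for all elements $a,b$ and all idempotents $e,f$.

**Lemma 2.1.** *Every finite permutative involution semigroup $S$ is finitely based.*

*Proof.* For idempotents $e,f$ we have $eabf=e(eb)af=ea(eb)f$, and $eSe$ is commutative. Hence $esabtf=esbatf$ for all $s,a,b,t\in S$. Every product of $k=|S|$ elements lies in $SeS$ for some idempotent $e$. So $S$ satisfies
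$$x_1\cdots x_k\,yz\,t_1\cdots t_k\approx x_1\cdots x_k\,zy\,t_1\cdots t_k,$$
and it also satisfies $x^m\approx x^{2m}$ for some $m\ge1$.

Work modulo these two identities. A word of length at least $2k$ consists of two end pieces of length $k$ and a middle. The letters of the middle commute, and each may be assumed to occur there fewer than $2m$ times. Regard a shorter word as a single end piece.

In an identity $u\approx v$, at most $4k$ variables occur in end pieces. The *frame* of the identity consists of the end pieces and the multiplicities of the letters of these variables in the two middles. Up to renaming there are finitely many frames. Every other variable $x$ of the identity has one of finitely many *types*, given by the multiplicities of $x$ and $x^*$ in the two middles.

Suppose that two identities have the same frame and the same set of occurring types, and that the second has at least as many variables of each type as the first. Then the second follows from the first: substitute a product of distinct variables for one variable of each type. Every subset of $\mathbb N^r$ has finitely many minimal elements (Dickson's lemma), so finitely many identities of $S$ imply all the others. ∎

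**Lemma 2.2** (see also [2, Section 3]). *Involution semigroups of order at most three, and involution monoids of order four, are commutative.*

*Proof.* This is clear if the involution is trivial, so let $a\ne a^*$. The elements $aa^*$ and $a^*a$ are fixed by $*$. In order at most three, both must equal the remaining element, so the semigroup is generated by the commuting elements $a,a^*$.

The same argument applies to a monoid $\{1,a,a^*,s\}$ if $a$ is not a unit. If $a$ is a unit, the monoid is a group of order four, or a group of order three with a zero adjoined. ∎

## 3. Reduction to a short list

In the following table, $0$ is a zero, $e$ and $f$ are idempotents, and all other products not listed are $0$.

| Name | Elements | Involution | Products |
|---|---|---|---|
| $B_0$ | $0,e,f,c$ | $e^*=f,\ c^*=c$ | $ec=cf=c$ |
| $A_0$ | as for $B_0$ | as for $B_0$ | those of $B_0$, and $ef=c$ |
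| $D_1$ | $0,e,f,c,c^*$ | $e^*=f$ | $ec=cf=c,\ ec^*=c^*f=c^*$ |
| $D_2$ | $0,e,f,c,c^*$ | $e^*=e,\ f^*=f$ | $ec=cf=c,\ fc^*=c^*e=c^*$ |
| $D_3$ | as for $D_2$ | as for $D_2$ | those of $D_2$, and $ef=c,\ fe=c^*$ |
| $Q_0$ | $0,e,a,a^*,c$ | $e^*=e,\ c^*=c$ | $ea=a,\ a^*e=a^*,\ aa^*=ec=ce=c$ |
| $Q_1$ | as for $Q_0$ | as for $Q_0$ | those of $Q_0$, and $ae=ea^*=c$ |

Let $A_2=\{0\}\cup\{1,2\}^2$, where $(i,j)^*=(j,i)$, and $(i,j)(k,l)$ equals $0$ if $j=k=2$ and equals $(i,l)$ otherwise.

Let $B_2$ consist of $0$ and the four $2\times2$ matrix units $e_{ij}$. We write $B_2^{\mathsf T}$ for $B_2$ with $e_{ij}^*=e_{ji}$, and $B_2^{\mathsf S}$ for $B_2$ with $e_{ij}^*=e_{3-j,\,3-i}$.

As observed in [9], $B_0$ satisfies all identities of $A_0$. Indeed, it is the quotient of the subalgebra $\{(e,e),(f,f),(c,0),(c,c),(0,0)\}$ of $A_0\times A_0$ by the ideal $\{(c,c),(0,0)\}$.

**Theorem 3.1.** *Let $S$ be an involution semigroup of order at most five that is neither a monoid nor permutative. Then one of the following holds.*

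1. *$S$ is isomorphic to one of $A_2$, $B_2^{\mathsf T}$, $B_2^{\mathsf S}$, $Q_0$, $Q_1$, $D_1$, $D_2$, $D_3$.*
2. *$S$ has the same identities as $T\times C$, where $T\in\{A_0,B_0\}$, and $C$ is the trivial semigroup, the two-element semilattice or the two-element group, with trivial involution.*

The proof occupies the rest of this section. Write $s\le t$ for $s\in S^1tS^1$, and $s^\omega$ for the idempotent power of $s$. The involution preserves $\le$. Hence a $\mathcal J$-class $D$ and its image $D^*$ are either equal or incomparable.

### 3.1. Some regular $\mathcal J$-class $D$ is not a group

Suppose $D^*\ne D$. Neither class is the minimal ideal, so both have two elements and the fifth element is a zero. Each class is a left or right zero semigroup, and products between the two classes are $0$. Then $S$ is permutative, a contradiction.

Hence $D^*=D$. So $D$ has equally many $\mathcal R$- and $\mathcal L$-classes, and it is a $2\times2$ array of four elements.

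Suppose $D$ is the minimal ideal. It is then a rectangular band, which is permutative, so $S=D\cup\{s\}$ with $s=s^*\notin D$. The element $s$ acts on the two rows from the left and on the two columns from the right. Because $s=s^*$, these actions are both bijective or both constant.

* If they are bijective, then $s^2\notin D$. So $s^2=s$, and $s$ is an identity element.
* If they are constant, let $e,f$ be idempotents. Unless $e=a=b=f=s$, the product $eabf$ lies in $D$, with row determined by $e$ and column determined by $f$. So $S$ is permutative.

Both outcomes are excluded. Thus $S=D\cup\{0\}$ is a Rees matrix semigroup over the trivial group with a regular $2\times2$ sandwich matrix. If the matrix has no zero entry, $S$ is permutative. With one or two zero entries, the semigroup is $A_2$ or $B_2$, respectively. These have one and two automorphisms, respectively, and therefore that many anti-automorphisms. So $S$ is $A_2$, $B_2^{\mathsf T}$ or $B_2^{\mathsf S}$.

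### 3.2. Every regular $\mathcal J$-class is a group

Let $H_g$ be the maximal subgroup at an idempotent $g$. It is abelian because $|S|\le5$. Let $z=z^*$ be the identity element of the minimal ideal. We first record some standard facts.

If $g$ is idempotent and $g\le s$, then $gs=sg\in H_g$. To see this, write $g=psq$ with $p=gp$ and $q=qg$. Then $p,ps\in H_g$, so $gs=p^{-1}ps\in H_g$. Dually $sg\in H_g$, and hence $gs=gsg=sg$. This has three consequences.

* For idempotents, $g\le h$ means $gh=hg=g$.
* The elements above $g$ form a subsemigroup. Sending such an $s$ to $gs$, and all other elements to a new zero, gives a homomorphism $\pi_g$ into a commutative semigroup. The maps $\pi_g$ together separate the regular elements of $S$.
* If idempotents $g,h$ fix $c$ from the left, so does $(gh)^\omega$. So if some idempotent fixes $c$ from the left, there is a least one, $\lambda(c)$. Define $\rho(c)$ dually. We have $\rho(c^*)=\lambda(c)^*$, and $\lambda(c)=\rho(c)=g$ for $c\in H_g$.

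#### Case 1: $gabg\ne gbag$ for some idempotent $g$ and some $a,b$

The monoid $gSg$ has at most four elements, since $S$ is not a monoid. We claim that it is commutative. If $g^*=g$, this is Lemma 2.2. Suppose $g^*\ne g$, so that $g^*\notin gSg$. A noncommutative monoid of order at most three contains a two-element left or right zero semigroup, which is excluded here. If $|gSg|=4$, then $gSg\setminus\{g\}=gSg\cap g^*Sg^*$ is an involution semigroup of order three, and Lemma 2.2 applies again. This proves the claim.

After interchanging $a$ and $b$ if necessary, we therefore have $gabg\ne gagbg$. Put $p=ga$ and $q=bg$. Then $pq\ne pgq$, and so
$$gp=p\ne pg,\qquad qg=q\ne gq.$$
Thus $p$ and $q$ are distinct nonregular elements outside $gSg$. Every $\pi_h$ identifies $pq=gpq$ with $pgq$. So one of these two elements of $gSg$ is nonregular; call it $c$. In particular $g\ne z$.

Hence $S=\{z,g,p,q,c\}$ and $z=0$. It follows that $g^*=g$, $gSg=\{0,g,c\}$, $c^*=c$ and $p^*=q$. The elements strictly below $g$ form the ideal $\{0,p,q,c\}$. It is nilpotent, because $0$ is its only idempotent.

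Consequently $c^2=0$ and $pg=gq\in\{0,c\}$. So $pgq=(pg)(gq)=0$, and $pq=c$. The product $qp$ is fixed by $*$, so it lies in $\{0,c\}$ and equals $(gq)(pg)=0$. Finally,
$$cp=pqp=0,\qquad pc=(pg)c=0,\qquad p^2=(pg)p=0.$$
The involution gives the remaining products. So $S$ is $Q_0$ or $Q_1$.

#### Case 2: $gabg=gbag$ for all idempotents $g$ and all $a,b$

Since $S$ is not permutative, there are elements $c=e'abf'$ and $d=e'baf'$ with $c\ne d$ and $e',f'$ idempotent. Suppose that $\lambda(c)=\rho(c)=g$ and $\lambda(d)=\rho(d)=h$. Then $c=gabg=gbag=gdg$, and similarly $d=hch$. Thus $c=(gh)^\omega c(hg)^\omega$, which gives $g\le h$. By symmetry $g=h$, and then $c=d$, a contradiction.

So there is an element $c$ for which $e=\lambda(c)$ and $f=\rho(c)$ are distinct. This element is nonregular, and hence $e,f\ne z$.

**Case 2a: $c^*\ne c$.** Here $S=\{z,e,f,c,c^*\}$ and $z=0$. If $e,f$ were comparable, both would be fixed by $*$, and the larger would be an identity element. So they are incomparable.

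The elements below both form the nilpotent ideal $N=\{0,c,c^*\}$, which contains $ef$ and $fe$. As $N^2$ is a proper $*$-invariant subset of $N$ containing $0$, we get $N^2=\{0\}$. Hence $fc=(fe)c=0$ and $ce=c(fe)=0$.

If $e^*=f$, then $ef$ and $fe$ are fixed by $*$, so both are $0$ and $S\cong D_1$. Otherwise $e^*=e$ and $f^*=f$. Then $ec^*=0$, so $ef\in\{0,c\}$, and $S$ is $D_2$ or $D_3$.

**Case 2b: $c^*=c$.** Now $f=e^*$, so $e,f$ are incomparable. We use the following observation.

> (O) Let $\{0,e,f,c\}$ be a four-element involution semigroup with zero, in which $e$ and $f=e^*$ are incomparable idempotents and $c=ecf\ne c^2$. Then it is $A_0$ or $B_0$.

Indeed, the elements below both $e$ and $f$ form the ideal $\{0,c\}$, and $c^2=0$. Hence $fc=(fe)c=0$ and $ce=0$. This forces $fe=0$, while $ef\in\{0,c\}$.

This settles $|S|=4$. So let $S=\{z,e,f,c,b\}$, where necessarily $b^*=b$.

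*Suppose $b$ is regular.* We show that $C=\{z,b\}$ is an ideal. If $b$ is not idempotent, the identity element of its group is fixed by $*$, so $C$ is the minimal ideal.

If $b$ is idempotent, then $z=0$. If $b$ were above one of $e,f$, it would be above both and would be an identity element. So it is above neither, and $sb\notin\{e,f\}$ for all $s$. Also $sb\ne c$, since $cb=c$ would give $f\le b$. Thus $sb\in C$, and dually $bs\in C$.

The ideal $C$ is a group or a semilattice, and multiplication by its identity element is a retraction $S\to C$ preserving $*$. So $S$ is a subdirect product of $C$ and $S/C$. By (O), alternative 2 of the theorem holds.

*Suppose $b$ is nonregular.* Then $z=0$ is the only idempotent fixed by $*$, so $b^\omega=c^\omega=0$. Thus $N=\{0,b,c\}$ is the set of elements above neither $e$ nor $f$. It is a nilpotent ideal containing $ef$ and $fe$.

Nilpotency gives $bc=cb=0$ and $N^3=\{0\}$, so $c^2=c(fe)c=0$. If $b^2\ne0$, then $c=b^2=(eb)b$, which forces $eb=b$. But then $bf=b$ and $b^2=b(fe)b=0$. Therefore $N^2=\{0\}$. It follows that $fc=ce=0$ and that $\{0,c\}$ is an ideal.

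If $b\in S^2$, then $b$ is fixed on one side by $e$ or $f$. Applying $*$ gives $b=ebf$ or $b=fbe$. As for $c$, the set $\{0,b\}$ is then an ideal. So $S$ is a subdirect product of $S/\{0,b\}$ and $S/\{0,c\}$. By (O), each factor is $A_0$ or $B_0$. Hence $S$ has the same identities as $A_0$ or $B_0$.

If $b\notin S^2$, then $T=S\setminus\{b\}$ is an ideal, and it is $A_0$ or $B_0$ by (O). We have $eb=bf\in\{0,c\}$ and $fb=f(fb)=0=be$. So sending $b$ to $eb$ defines a retraction $S\to T$ preserving $*$, and $S$ embeds in $T\times S/T$. Since $S/T$ is isomorphic to the subalgebra $\{0,c\}$ of $T$, the algebras $S$ and $T$ have the same identities.

This proves Theorem 3.1. ∎

## 4. The algebras $D_2$, $D_3$, $Q_0$ and $Q_1$

**Proposition 4.1.** *$D_2$ and $D_3$ are finitely based.*

*Proof.* The sequence of factors of a nonzero product has one of the forms $e^if^j$, $f^ie^j$, $e^icf^j$, $f^ic^*e^j$.

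Consider a word of length at least two whose first and last letters belong to the same variable. It is nonzero only if all its letters have value $e$, or all have value $f$. So any letter in such a factor may be replaced by its star: mark that letter and the two ends of the factor.

Let $u\approx v$ be an identity. We may assume that all letters lying in such factors of $u$ or $v$ are unstarred. If a starred letter $y$ remains in $u$, then $u=pyq$, where $p,y,q$ have pairwise disjoint sets of variables and $p,q$ may be empty.

The variable of $y$ occurs in $v$, as evaluation in $\{0,e\}$ shows. Send $y$ to $c$, the variables of $p$ to $e$, and all other variables to $f$. Then $u$, and hence $v$, has value $c$. So $y^*$ does not occur in $v$.

The same holds with $u$ and $v$ interchanged. Thus $uv$ is unmixed, and (U) applies. ∎

**Proposition 4.2.** *$Q_0$ and $Q_1$ are finitely based.*

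*Proof.* Let $S$ be either algebra. A product with at least two factors different from $e$ is nonzero exactly when its sequence of factors is $e^iaa^*e^j$.

Call a variable *paired* in $w$ if it has exactly two occurrences and these form a factor $yy^*$, with $y$ a letter. Call it *heavy* if it occurs in $w$ and is neither simple nor paired.

A heavy variable $x$ has two occurrences that do not form a factor $yy^*$. They force the word to vanish unless $x$ has value $e$. By marking these two and any chosen occurrence of $x$ or $x^*$, we may replace the chosen occurrence by $x^2$.

Call the words $x^2$, for $x$ heavy, and the factors $yy^*$ of paired variables *separators*. We obtain
$$w\sim s_0E_1s_1\cdots E_ms_m,\tag{4.1}$$
where each $E_i$ is a nonempty product of separators, and the $s_i$ are the maximal factors of $w$ formed by simple variables. Only $s_0$ and $s_m$ may be empty.

Separators take values in the commutative monoid $eSe=\{0,e,c\}$, which $*$ fixes pointwise. For separators $\alpha,\beta$ the value of $\alpha h\beta$ is $\alpha(ehe)\beta$. Hence, for separators $\alpha,\beta,\gamma$, the algebra $S$ satisfies
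$$x^2\approx x^4,\qquad \alpha\beta\approx\beta\alpha,\qquad \alpha h\beta\approx\beta h\alpha,\qquad \alpha h\beta\approx\alpha h^*\beta,$$
$$\alpha h\beta\gamma\approx\alpha\beta h\gamma,\qquad \alpha h\beta k\gamma\approx\alpha k\beta h\gamma .$$
These let us duplicate squares and move separators into $E_1$ until $E_2,\dots,E_m$ are single separators. They also let us permute the separators, permute $s_1,\dots,s_{m-1}$, and star any of $s_1,\dots,s_{m-1}$.

So the $\sim$-class of (4.1) is determined by the set of separators, the words $s_0$ and $s_m$, and the set of pairs $\{s_i,s_i^*\}$ with $0<i<m$.

It remains to recover these data from the values of $w$. In the following tests all unspecified variables have value $e$.

* A variable occurs if and only if sending it to $0$ gives $0$. It is simple if and only if sending it to $c$ gives $c$.
* For a letter $y$ of a variable occurring more than once, $y\mapsto a$ gives a nonzero value if and only if the variable is paired as $yy^*$.
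* For a letter $y$ of a simple variable, $y\mapsto a$ gives $a$ if and only if $w$ ends with $y$. Likewise, $y\mapsto a^*$ gives $a^*$ if and only if $w$ begins with $y$.
* For letters $y,z$ of distinct simple variables, $y\mapsto a$, $z\mapsto a^*$ gives a nonzero value if and only if $yz$ or $z^*y^*$ is a factor of $w$.

The last test defines a digraph on the letters of the simple variables, whose components are the directed paths $s_i$ and $s_i^*$. The third test identifies $s_0$ and $s_m$, and the first two identify the separators. ∎

## 5. The algebras related to $A_0$ and $B_0$

**Proposition 5.1.** *Let $T\in\{A_0,B_0,D_1\}$, and let $C$ be as in Theorem 3.1. If $|S|\le5$ and $S$ has the same identities as $T\times C$, then $S$ is finitely based.*

*Proof.* In $T$, the sequence of factors of a nonzero product has the form $e^if^j$ or $e^imf^j$ with $m\in\{c,c^*\}$. The algebra $C$ is commutative and satisfies $x^*\approx x\approx x^3$. Evaluations are in $T$ unless stated otherwise.

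Let $u\approx v$ be an identity of $S$. If $u$ is unmixed, send its letters to $e$ and all other variables to $0$. Then $v$ has value $e$, so $\operatorname{con}(v)\subseteq\operatorname{con}(u)$ and (U) applies. So assume that both $u$ and $v$ are mixed.

**Step 1: a normal form.** The word $xhx^*$ vanishes unless $x$ has value $e$, and its values lie in $\{0,c,c^*\}$. From this one checks the following identities in $T$; they are immediate in $C$. The words $h,a,b$ may be empty.
$$xhx^*y\approx y^*xhx^*,\tag{5.1}$$
$$yz\,xhx^*\approx zy\,xhx^*,\tag{5.2}$$
$$xhx^*\approx x^2\,xhx^*\approx xhx^*(x^*)^2,\tag{5.3}$$
$$y\,xhx^*\approx yx^2\,yhy^*,\tag{5.4}$$
$$y\,xaybx^*\approx yay\,xbx^*,\qquad y\,xay^*bx^*\approx y^2b^*\,xax^*.\tag{5.5}$$
If $T\ne A_0$, so that $ef=0$, we also have
$$x\,yay\,bx^*\approx yay\,xbx^*,\qquad xb\,yay\,x^*\approx(yay)^*xbx^*.\tag{5.6}$$

Let $w$ be mixed. By (5.1), $w\sim pxqx^*$ for a letter $x$ and possibly empty words $p,q$. Choose such an expression with $q$ as short as possible.

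By (5.1), $q$ is unmixed and contains neither $x$ nor $x^*$. By (5.2) and (5.5), $q$ has no variable in common with $p$. If $T\ne A_0$ and $q$ is nonempty, (5.6) shows that the first and last variables of $q$ are simple.

Call the expression *degenerate* if $px$ is mixed, or if $T\ne A_0$ and $q$ is empty. A degenerate expression vanishes identically on $T$.

For a nondegenerate expression, define evaluations $\varphi_1,\varphi_2$. Both send the letters of $px$ to $e$, and send variables not occurring in the expression to $0$. On $q$ they act as follows.

* If $T=A_0$, then $\varphi_1$ sends all letters of $q$ to $f$, and $\varphi_2$ sends them all to $e$.
* If $T\ne A_0$, then $\varphi_1$ sends the first letter of $q$ to $c$ and the others to $f$, while $\varphi_2$ sends the last letter to $c$ and the others to $e$.

Both give $w$ the value $c$. So the expressions for $u$ and $v$ are both degenerate or both nondegenerate.

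**Step 2: degenerate expressions.** By (5.2) and (5.3), a degenerate expression is equivalent to an instance of $\zeta=t\,yy^*xhx^*$ or, if $T\ne A_0$, of $\zeta=t\,xx^*$. Here $t$ and $h$ may be empty. The word $\zeta$ vanishes on $T$, so $S$ satisfies $\zeta\approx\zeta\zeta^*\zeta$. Thus $u\sim\theta(u)$ and $v\sim\theta(v)$, where $\theta(w)=ww^*w$.

The word $\theta(w)$ always vanishes on $T$, and it agrees with $w$ on $C$. By (B), $\theta$ therefore induces an endomorphism of the algebra of words modulo $\sim$. Also by (B), the image of this endomorphism satisfies every identity of $C$ in at most two variables.

These identities define the variety generated by $C$ among involution semigroups: one takes $x^*\approx x$, $xy\approx yx$, and one of $x\approx y$, $x^2\approx x$, $x^2y\approx y$. Since $C$ satisfies $u\approx v$, it follows that $\theta(u)\sim\theta(v)$. Hence $u\sim v$.

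**Step 3: nondegenerate expressions.** Let $u\sim pxqx^*$ and $v\sim p'x'q'(x')^*$ be the expressions from Step 1.

The evaluations $\varphi_1,\varphi_2$ show that $\operatorname{con}(px)$ is exactly the set of letters sent to $e$ by every evaluation that makes $u$ nonzero. Hence $\operatorname{con}(px)=\operatorname{con}(p'x')$. By (5.2) and (5.4), we may assume $x'=x$, without changing this set or $q'$.

Sending absent variables to $0$ shows that the two expressions have the same variables. Hence so do $q$ and $q'$.

We next arrange that $\operatorname{con}(q)=\operatorname{con}(q')$. We may assume that these words are nonempty. Call a letter of $q'$ *positive* if it occurs in $q$, and *negative* if its star does. We claim that all letters of $q'$ have the same sign. Take $\varphi_1,\varphi_2$ for $u$, so that $\varphi_1(v)=\varphi_2(v)=c$.

If $T=A_0$, then $\varphi_1$ shows that all negative letters precede all positive ones, and $\varphi_2$ shows the reverse. This gives the claim.

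Let $T\ne A_0$. If $q$ is a single letter, then so is $q'$. Otherwise let $y$ and $z$ be the letters of $q'$ belonging to the first and last variables of $q$, respectively. Each occurs just once, because $\varphi_1(v),\varphi_2(v)\ne0$.

By $\varphi_1$, the letters before $y$ are negative and those after $y$ are positive. By $\varphi_2$, the letters before $z$ are positive and those after $z$ are negative. So all letters are positive if $y$ precedes $z$, and all are negative otherwise. This proves the claim.

If $T=D_1$, then $\varphi_1(v)=c\ne c^*$ forces the common sign to be positive. If $T\in\{A_0,B_0\}$, then $S$ satisfies $xhx^*\approx xh^*x^*$, so we may replace $q'$ by its star. Thus we may assume $\operatorname{con}(q)=\operatorname{con}(q')$.

Now let $t$ be a new variable. We claim that $S$ satisfies
$$x^2px\,q\,t^3\approx x^2p'x\,q'\,t^3.\tag{5.7}$$
In $C$, the two sides agree with $uxt^3$ and $vxt^3$. In $T$, both sides vanish unless the letters of $px$ all have value $e$ or all have value $f$, and $t$ has value $e$ or $f$. There are three possibilities for the values of $(x,t)$.

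* For $(e,f)$, the two sides have the values of $u$ and $v$.
* For $(f,e)$, both sides vanish.
* For $(e,e)$ or $(f,f)$, each side equals that idempotent if all letters of $q$ have that value, and vanishes otherwise.

So (5.7) holds, and it is derivable by (U). Substituting $x^*$ for $t$ and using (5.2) and (5.3) gives $u\sim v$. ∎

## 6. The algebras $A_2$, $B_2^{\mathsf T}$ and $B_2^{\mathsf S}$

The inverse semigroup $B_2^{\mathsf T}$ is known to be finitely based [6]. Here is a short argument. The two sides of an identity have the same variables. Replace each letter $x$ on both sides by the equivalent word $xx^*x$. In $B_2$, the inequality $sts\ne0$ forces $t$ to be the transpose of $s$. So the new identity holds even when $x$ and $x^*$ are evaluated independently, and (P) applies.

From now on $S$ is $A_2$ or $B_2^{\mathsf S}$.

### 6.1. Words with the same graph

Let $G(w)$ be the digraph on $\operatorname{con}(w)$ with an edge $x\to y$ for each factor $xy$ of $w$. The *mirror* of $x\to y$ is $y^*\to x^*$. Put $\Gamma(w)=G(w)\cup G(w^*)$. We identify walks in these graphs with words.

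A product in $S$ is nonzero exactly when all its factors, and all products of two consecutive factors, are nonzero. It is then determined by its first and last factors. Also, $st\ne0$ if and only if $t^*s^*\ne0$. So for words $u,v$ with the same first letter and the same last letter:

**(G1)** If $G(u)=G(v)$, then $u\sim v$, by (P).

**(G2)** If $\Gamma(u)=\Gamma(v)$, then $S$ satisfies $u\approx v$.

The next lemma is closely related to the basis constructed by Jackson and Volkov [5] for the class of all adjacency semigroups. We claim no novelty for it, but give a direct proof of the form we need.

**Lemma 6.1.** *If $u$ and $v$ have the same first letter, the same last letter, and $\Gamma(u)=\Gamma(v)$, then $u\sim v$.*

*Proof.* Call a word *admissible* if it has this first letter, this last letter and this graph $\Gamma$. A *bridge* is an edge between different strong components of $\Gamma$. Each admissible word traverses a sequence of bridges. Call an admissible word $w$ *saturated* if $G(w)$ contains every closed walk of $\Gamma$ that meets $\operatorname{con}(w)$.

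**Step 1.** *Every admissible word is equivalent to a saturated word with the same bridge sequence.*

Among the equivalent admissible words with that bridge sequence, choose $w$ with $G=G(w)$ maximal. Write $x\preceq y$ if $G$ has a possibly trivial walk from $x$ to $y$. This is a total preorder on $\operatorname{con}(w)$; let $\prec$ be its strict part. Let $M=\operatorname{con}(w)\cap\operatorname{con}(w^*)$. Inserting a closed walk of $\Gamma$ into $w$ preserves admissibility and the bridge sequence.

(i) *If $x\in M$, the mirror of every closed walk $xdx$ of $G$ lies in $G$.*

By (G1), replace an occurrence of $x$ by $xdx$. Then replace an occurrence of $x^*$ outside this factor by $x^*d^*x^*$, using one of
$$xdx\,h\,x^*\approx xdx\,h\,x^*d^*x^*,\qquad x^*h\,xdx\approx x^*d^*x^*h\,xdx .$$
These hold by (G2), with $d,h$ possibly empty. Maximality of $G$ gives (i).

(ii) *For $x,y\in M$, we have $x\preceq y$ if and only if $y^*\preceq x^*$.*

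By (i), the letters $x,y$ lie in the same strong component of $G$ if and only if $x^*,y^*$ do. It remains to exclude that $x\prec y$ and $x^*\prec y^*$.

In that case $w$ has factors $xay$ and $x^*by^*$, which may overlap. Mark their four ends. By (G2) applied to the skeleton, we may replace $xay$ by $xay\,b^*\,xay$. The new graph contains $G$ and a walk from $y$ to $x$, contrary to maximality. This proves (ii).

Now take a closed walk of $\Gamma$ meeting $\operatorname{con}(w)$, and cut it at every visit to $\operatorname{con}(w)$. Each piece is an edge of $G$ or a walk in $G(w^*)$. A piece of the second kind, from $x$ to $y$, has $x,y\in M$ and $y^*\preceq x^*$. So $x\preceq y$ by (ii). Hence all cut points lie in one strong component of $G$.

By (ii), the mirror of a piece of the second kind then extends to a closed walk of $G$. By (i), the piece itself lies in $G$. Thus $w$ is saturated.

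**Step 2.** We may now assume that $u$ and $v$ are saturated. If their bridge sequences agree, then $G(u)=G(v)$ and (G1) applies.

Otherwise, after their longest common initial sequence of bridges, both walks are in the same strong component $P$. They have the same last letter, so both must leave $P$. Say $u$ leaves by $\varepsilon$ and $v$ leaves by $\delta\ne\varepsilon$.

A walk enters or leaves a strong component at most once. So $u$ does not use $\delta$, and must use its mirror $\delta^*$. Similarly, $v$ uses $\varepsilon^*$. Both $\delta^*$ and $\varepsilon^*$ enter $P^*$, so $v$ does not use $\delta^*$. In particular, $\delta^*$ is not in the common initial sequence. Hence $u$ visits $P^*$ after leaving $P$.

Choose $y\in P$. By saturation, $u=a\,yqy^*\,b$ for some possibly empty $a,q,b$. The identity $xhx^*\approx xh^*x^*$ holds by (G2), so $u\sim a\,yq^*y^*\,b$. This word is admissible, and its bridge sequence begins with the common initial sequence followed by $\delta$.

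Saturate it and repeat. The common initial sequence grows each time, so we eventually reach the bridge sequence of $v$. ∎

### 6.2. The algebra $A_2$

**Proposition 6.2.** *$A_2$ is finitely based.*

*Proof.* Let $u\approx v$ be an identity of $A_2$. Evaluation in $\{0,(1,1)\}$ shows that $u$ and $v$ have the same variables.

Evaluations with nonzero values correspond to arbitrary maps $r$ from letters to $\{1,2\}$, by $x\mapsto(r(x^*),r(x))$. A word $w$ is then nonzero exactly when no edge $x\to y$ of $\Gamma(w)$ has $r(x)=r(y^*)=2$.

Let $L$ be the set of letters $x$ such that $xx^*$ is a factor of $u$. Let $\overline\Gamma$ be obtained from $\Gamma(u)$ by adding all edges $x\to y$ with $x\in L$ or $y^*\in L$.

Taking $r^{-1}(2)=\{x\}$ shows that $v$ gives the same set $L$. Taking $r^{-1}(2)=\{x,y^*\}$ with $x,y^*\notin L$ shows that $v$ gives the same graph $\overline\Gamma$. The first kind of evaluation also shows that the last letters of $u$ and $v$ are equal or both lie in $L$.

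Suppose that the last letters $x$ of $u$ and $y$ of $v$ both lie in $L$. Mark in $u$ its last letter, a factor $xx^*$ and a factor $yy^*$. Every nonzero evaluation of the skeleton has $r(x)=r(y)=1$, so $u\sim uy$. By this argument and its mirror image, we may assume that $u$ and $v$ have the same first letter and the same last letter.

If $L$ is empty, Lemma 6.1 now finishes the proof. So let $L\ne\varnothing$. Replace each of $u,v$ by an equivalent word with the same first and last letters whose graph $\Gamma$ is maximal.

*Claim. If $x\in L$ and $\Gamma(u)$ has a possibly trivial walk from $y$ to $x$, then $x\to y$ is an edge of $\Gamma(u)$.*

Write $u=axx^*b$, and use induction on the length of the walk. For the trivial walk, use $xx^*\approx xxx^*$ and maximality.

Otherwise write the walk as $yd$, where $d$ is a walk from a letter $z$ to $x$. By induction, $x\to z$ is an edge. So $u\sim ax\,d\,x^*b$ by Lemma 6.1. In this word, mark the first and last letters of $d$, the following $x^*$, and a factor $yz$ or $z^*y^*$.

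In a nonzero evaluation of the skeleton, $d$ has a value $(i,1)$ and $yd\ne0$. So $dyd$ has the same value as $d$. An evaluation that makes the skeleton zero still does so after $d$ is replaced by $dyd$. Hence
$$u\sim ax\,dyd\,x^*b.$$
The graph of this word contains $\Gamma(u)$ and the edge $x\to y$. Maximality proves the claim.

Fix $x\in L$, write $u=axx^*b$, and put $P=\operatorname{con}(axb^*)$. Every letter of $P$ has a walk to $x$. By the claim, $P$ lies in one strong component of $\Gamma(u)$, and hence so does $P^*$. Together, $P$ and $P^*$ contain all vertices.

If $\Gamma(u)$ is strongly connected, the claim and its mirror give $\Gamma(u)=\overline\Gamma$. Otherwise $P$ and $P^*$ are its two strong components, and $x\to x^*$ is the only edge between them. Then $L=\{x\}$, and by the claim every edge of $\overline\Gamma$ missing from $\Gamma(u)$ goes from $P$ to $P^*$.

In both cases, $\Gamma(u)$ consists of $x\to x^*$ and the edges inside the strong components of $\overline\Gamma$. The same description holds for $\Gamma(v)$. By Lemma 6.1, $u\sim v$. ∎

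### 6.3. The algebra $B_2^{\mathsf S}$

For each vertex $x$ of $\Gamma(w)$, take two symbols $x^-$ and $x^+$. A *node* is a class of the least equivalence relation that identifies $x^+$ with $y^-$ for every edge $x\to y$. Let $\Delta(w)$ be the digraph on the nodes with an arc $x$ from $[x^-]$ to $[x^+]$ for each vertex $x$ of $\Gamma(w)$. Both $w$ and $w^*$ are walks in $\Delta(w)$. Interchanging $x^-$ and $(x^*)^+$ defines an involution $n\mapsto n^*$ on nodes.

The evaluations of the variables of $w$ that make $w$ nonzero correspond to the maps $\chi$ from nodes to $\{1,2\}$ with $\chi(n^*)\ne\chi(n)$ for all $n$. The correspondence is $x\mapsto e_{\chi[x^-],\chi[x^+]}$.

So $w$ vanishes identically if and only if some node is fixed by $*$. If no node is fixed, these maps $\chi$ separate the nodes. In that case the values of $w$ determine its variables, the graph $\Delta(w)$, and the initial and terminal nodes of the walk $w$.

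A *gap* is a position between consecutive letters, or at either end, of $w$ or of $w^*$. Each gap lies at a node. Two gaps are *adjacent* if they have the same letter immediately to their left, or the same letter immediately to their right. By the definition of nodes, the gaps at a given node are connected under adjacency.

Call a node *small* if at most two gaps lie at it. If there are two, they are adjacent. This gives the following fact.

**(S)** At a small node, $x\to y$ is an edge of $\Gamma(w)$ for every entering arc $x$ and every leaving arc $y$. If the initial node of $w$ is small, only one arc leaves it. If the terminal node is small, only one arc enters it.

A *circuit* is a word $d$ such that $d^2$ is a walk in $\Gamma(w)$. It is a closed walk of $\Delta(w)$, and we say that it is *at* its initial node. Inserting a word $d$ in a gap of $w^*$ means inserting $d^*$ in the corresponding gap of $w$.

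**Lemma 6.3.**

*(a) Suppose that squares of words have been inserted in gaps of $w$, and that one of them is $d^2$, in a gap at the node $n$. Inserting another copy of $d^2$ in any gap of $w$ or $w^*$ at $n$ does not change the $\sim$-class. The same holds if the first copy was inserted in a gap of $w^*$.*

*(b) Let $Y$ be a $*$-invariant set of nodes, none fixed by $*$. For $n\in Y$ let $d_n$ be a circuit at $n$, with $d_{n^*}=d_n^*$. Form $\widehat w$ by inserting $d_n^2$ in every gap of $w$ at $n$, for every $n\in Y$. Then $w\sim\widehat w$.*

*(c) Every word is equivalent to a word that has a circuit at each node that is not small.*

*Proof.* (a) Squares in $B_2$ are commuting idempotents. So inserted squares can be duplicated, and reordered within a gap. A copy of $d^2$ can be moved to an adjacent gap by the identities
$$xd^2hx\approx xhxd^2,\qquad d^2xhx\approx xhd^2x,$$
$$xd^2hx^*\approx xh(d^*)^2x^*,\qquad x^*hxd^2\approx(d^*)^2x^*hx,$$
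with $h$ possibly empty. These hold because multiplication by an idempotent either fixes an element or annihilates it, and $(xd^2)^*=(d^*)^2x^*$. Connectedness of the gaps at $n$ gives (a).

(b) For each pair $\{n,n^*\}\subseteq Y$, insert one copy of $d_n^2$ directly before an occurrence of its first letter in $w$ or $w^*$. This changes neither $\Gamma$ nor the first and last letters, so Lemma 6.1 applies. Then use (a) to fill the remaining gaps.

(c) Among equivalent words in the same variables, choose $w$ with $\Gamma(w)$ maximal. Let $n$ be a node that is not small. Choose three gaps at $n$ that form a connected set under adjacency. Two of them belong to the same one of the words $w,w^*$. Replacing $n$ by $n^*$ if necessary, assume that they belong to $w$. Let $d$ be the factor between them.

Mark the at most six letters of $w$ that border the three gaps or their counterparts in $w$. The two gaps still lie at a common node of the skeleton. So the factor between them is idempotent in every nonzero evaluation of the skeleton. Squaring this factor also preserves the value zero.

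We may therefore replace $d$ by $d^2$ in $w$. By maximality, $d$ is a circuit at $n$, and $d^*$ is a circuit at $n^*$. ∎

**Proposition 6.4.** *$B_2^{\mathsf S}$ is finitely based.*

*Proof.* Let $w$ be a word, chosen within its $\sim$-class as in Lemma 6.3(c).

*Suppose that $w$ vanishes identically.* Let $n=n^*$ be a fixed node. Some arc $x$ enters $n$, and then $x^*$ leaves $n$. If $n$ is small, $xx^*$ is a factor of $w$ by (S).

Otherwise there is a circuit $d$ at $n$. By Lemma 6.1, insert $d^2$ before an occurrence of its first letter in $w$ or $w^*$. The corresponding gap of the other word also lies at $n$. So Lemma 6.3(a) gives an equivalent word with the factor $d^2(d^*)^2$.

In both cases, $w$ is equivalent to a word with a factor $yy^*$. The algebra $B_2^{\mathsf S}$ satisfies
$$yy^*z\approx zyy^*\approx yy^*\approx zz^*.$$
Hence all identically vanishing words are equivalent.

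*Suppose that $w$ does not vanish identically.* Let $Z$ be the set of nodes lying on nontrivial closed walks of $\Delta=\Delta(w)$. For each $n\in Z$ choose such a walk $p_n$ at $n$, with $p_{n^*}=p_n^*$. Make these choices depend only on $\Delta$.

First apply Lemma 6.3(b), with $Y$ the set of nodes that are not small, to obtain $w_1\sim w$. Let $p=x_1\cdots x_k$ be one of the chosen walks. Put
$$\widetilde p=x_1t_1\cdots x_kt_k,$$
where $t_i=d_m^2$ if the node $m=[x_i^+]$ is in $Y$, and $t_i$ is empty otherwise. By construction and (S), $\widetilde p$ is a circuit of $\Gamma(w_1)$.

By Lemma 6.1, we may insert $\widetilde p^{\,2}$ before an occurrence of $x_1$ in $w_1$ or $w_1^*$. By (P), we may then apply
$$\widetilde p^{\,2}\approx\widetilde p^{\,2}p^2\widetilde p^{\,2}.$$
This identity holds in $B_2$ even when all letters are evaluated independently. Indeed, the nonempty $t_i$ have idempotent values. So if $\widetilde p^{\,2}\ne0$, then $p$ and $\widetilde p$ have the same idempotent value.

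These insertions remove no edges from $\Gamma$. Doing this for every $p_n$ gives a word $w_2\sim w$ for which every $p_n$ is a circuit.

Now apply Lemma 6.3(b) to $w_2$, with the set $Z$ and the circuits $p_n$, to obtain $w_3\sim w$. A node outside $Z$ is visited at most once by each of $w_2$ and $w_2^*$, so it is small for $w_2$. By (S), the edges of $\Gamma(w_3)$ are exactly the following:

* for $n\in Z$, the edges traversed by $p_n^2$;
* for $n\in Z$, an edge from each arc entering $n$ to the first letter of $p_n$, and an edge from the last letter of $p_n$ to each arc leaving $n$;
* for $n\notin Z$, an edge from each arc entering $n$ to each arc leaving $n$.

If the initial node $n$ of $w$ is in $Z$, then $w_3$ begins with the first letter of $p_n$. Otherwise it begins with the unique arc leaving $n$. The last letter is described dually.

Thus $\Gamma(w_3)$ and the first and last letters of $w_3$ depend only on $\Delta$ and on the initial and terminal nodes of $w$. These data agree for the two sides of an identity, so Lemma 6.1 completes the proof. ∎

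## 7. Proof of the Main Theorem

The involution semigroup $A_0^1$ is non-finitely based by [3]. Let $S$ be an involution semigroup of order at most five that is not isomorphic to $A_0^1$.

If $S$ is permutative, it is finitely based by Lemma 2.1. By Lemma 2.2, this includes all involution monoids of order at most four. If $S$ is a monoid of order five, it is finitely based by [4].

In every other case Theorem 3.1 applies. The algebras $D_2,D_3,Q_0,Q_1$ are finitely based by Section 4. The algebra $D_1$, and every $S$ in alternative 2 of Theorem 3.1, is finitely based by Proposition 5.1. The algebras $A_2$, $B_2^{\mathsf T}$ and $B_2^{\mathsf S}$ are finitely based by Section 6. ∎
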